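\documentclass[12pt]{article}
\usepackage[a4paper,top=3cm,bottom=3.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Vect}{\mathfrak{X}}
\newcommand{\oA}{\otimes_A}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\ra}{\triangleright}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\im}{\mathrm{im}}

\title{\bf Koszul formula and Levi-Civita connection\\ in quasitriangular noncommutative geometry}
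\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental theorem of Riemannian geometry is known for arbitrary (non-central, non-equivariant) metrics on algebras that are braided commutative with respect to a triangular Hopf algebra. We remove the triangularity assumption. For any quasitriangular Hopf algebra, and for Yetter--Drinfeld modules, the Levi-Civita connections of a braided symmetric metric are classified by a Koszul formula where the factor $2$ is replaced by $1+\Theta$, with $\Theta$ the half twist acting on symmetric three-tensors.

In the quasitriangular case such a metric has exactly one Levi-Civita connection if and only if $-1$ is not an eigenvalue of $\Theta$. This condition does not depend on the metric. Finite dimensional examples show that without it both existence and uniqueness can fail. As an application, every Hermitian metric on an irreducible quantum flag manifold, with $q$ not a root of unity, has a unique Levi-Civita connection.
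\end{abstract}

\tableofcontents

\section{Introduction}

Most constructions of Levi-Civita connections on a noncommutative algebra $A$ require the metric to be adapted to the noncommutativity. In the theory based on bimodule connections the metric commutes with the elements of $A$, see \cite{BM,BGL}, and in \cite{Weber} it is invariant under a Hopf algebra. On quantum homogeneous spaces the Levi-Civita connection was obtained for the standard quantum sphere in \cite{MajidSphere}, for quantum projective spaces in \cite{Matassa} and for all irreducible quantum flag manifolds in \cite{BGKO}. These three results concern covariant metrics, which form a two parameter family. A metric that is to be varied, as in gravity, has to range over a much larger set.

A theorem for all metrics was proven by Aschieri \cite[\S 6.2]{Aschieri}. Let $H$ be a \emph{triangular} Hopf algebra and $A$ a braided commutative $H$-module algebra whose braided derivations form a finitely generated projective module. Then every nondegenerate braided symmetric tensor $\g=\tau(\g)$ has a unique torsion free connection with $\nabla\g=0$. The proof sums over cyclic permutations of three vector fields, and therefore needs the braiding $\tau$ to represent the permutation group. The recent continuation \cite{Bianchi} is in the triangular setting as well.

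Beyond triangularity, Aschieri and Weber \cite{AW} consider bicovariant calculi on quantum groups, and impose metric compatibility after a projection on symmetric tensors. They give a sufficient condition for existence and uniqueness, the invertibility of a matrix built from the metric, and reduce it to a metric independent one for conformal multiples of suitably central metrics. Mesland and Rennie \cite{MR} study a different notion, compatibility with a Hilbert module inner product, and characterize the existence of torsion free Hermitian connections by means of two projections on three-tensors.

In this paper we determine what becomes of the theorem of \cite{Aschieri} when $H$ is an arbitrary \emph{quasitriangular} Hopf algebra. The metric is again neither central nor equivariant. The equation $\nabla\g=0$ is imposed in full, with no projection, using the sum of connections of Aschieri and Schenkel \cite{AS}. Three-tensors now carry an action of the braid group only, and a priori the equation is overdetermined. We show that it is governed by the half twist
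$$\Theta=\tau_1\tau_2\tau_1$$
acting on the module $\Sigma$ of those three-tensors that are annihilated by the wedge product of the first two, and also of the last two, factors. The results are the following.

{\sl i)} The Levi-Civita connections of $\g$ are in bijection with the solutions $s\in\Sigma$ of $(1+\Theta)s=C$, where $C\in\Sigma$ is an explicit linear expression in the derivatives of $\g$ (Theorem \ref{thm:LC}). This is the Koszul formula. In the triangular case $1+\Theta=2$ on $\Sigma$ and we recover \cite{Aschieri}. The theorem also covers metrics with $\tau(\g)=\lambda\g$ for a scalar $\lambda\neq-1$, like those on quantum affine spaces.

{\sl ii)} A braided symmetric metric has exactly one Levi-Civita connection if and only if $-1$ is not an eigenvalue of $\Theta$ on $\Sigma$. Thus the fundamental theorem holds for all these metrics as soon as it holds for one (Corollary \ref{cor:iff}). For the canonical calculus the condition is automatic when $H$ is semisimple, and in flat formal deformations of triangular geometries.

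{\sl iii)} The hypotheses cannot be dropped. There are finite dimensional quasitriangular Hopf algebras for which uniqueness fails, and others for which existence fails. Moreover, the symmetry of the metric cannot be weakened to $\wedge(\g)=0$ (Section \ref{sec:counter}).

{\sl iv)} On every irreducible quantum flag manifold with its Heckenberger--Kolb calculus, and for every $q$ that is not a root of unity, each Hermitian metric has a unique Levi-Civita connection. The metric need not be covariant or central, and its coefficients can be noncommutative rational functions (Theorem \ref{thm:flag}).

The tool replacing the cyclic sum is the following observation. The full twist $\Theta^2$ is natural, so it commutes with the exterior derivative. For a torsion free connection this forces $\nabla\g$ to satisfy a linear identity (Proposition \ref{prop:twist}), and that identity disposes of the excess equations. The argument requires the exterior derivative to be a morphism in the braided category where $A$ is commutative. For this reason our results do not subsume those of \cite{AW} on general bicovariant calculi.

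Section \ref{sec:calc} fixes the categorical setting and the differential calculus. Section \ref{sec:conn} treats connections and proves the twist identity. The Koszul formula and its consequences are in Section \ref{sec:riem}, the examples and counterexamples in Section \ref{sec:ex}.

\section{Hopf algebras, braidings and differential calculus}\label{sec:calc}

The ground field $\Bbbk$ has characteristic zero, $\otimes$ means $\otimes_\Bbbk$, and antipodes are bijective. Identity maps are written $1$ and composition is written by juxtaposition. In this section we show that the braiding descends to tensor products of one-forms over $A$, and we introduce the half twist.

\subsection{Braided commutative algebras and local bimodules}

Throughout, $\CC$ is one of the following braided monoidal categories.
\begin{enumerate}
\item[(a)] Left modules over a quasitriangular Hopf algebra $(H,\RR)$, where $\RR=R^\alpha\otimes R_\alpha\in H\otimes H$, with braiding $c(v\otimes w)=R_\alpha\ra w\otimes R^\alpha\ra v$.
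\item[(b)] Left Yetter--Drinfeld modules over a Hopf algebra $K$, with $c(v\otimes w)=v_{(-1)}\ra w\otimes v_{(0)}$.
\end{enumerate}
If $K$ is finite dimensional, (b) is an instance of (a) with $H$ the Drinfeld double. On a triple tensor product we write $c_1=c\otimes1$ and $c_2=1\otimes c$, so that $c_1c_2c_1=c_2c_1c_2$.

Let $A$ be a \emph{braided commutative} algebra in $\CC$, that is, its product satisfies $mc=m$. For an $A$-bimodule $V$ in $\CC$ we denote the actions by $l:A\otimes V\to V$ and $r:V\otimes A\to V$. We call $V$ \emph{symmetric} if the first of the equalities
\begin{equation}\label{local}
l=r\,c_{A,V}~,\qquad r=l\,c_{V,A}
\end{equation}
holds, and \emph{local} if both hold. They are equivalent when $H$ is triangular, but not in general. Let $\pi$ denote any projection from tensor products over $\Bbbk$ to tensor products over $A$. By a theorem of Pareigis \cite{Pareigis}, local (or dyslectic) bimodules form a braided monoidal category under $\oA$, with braiding $\tau_{V,W}:V\oA W\to W\oA V$ determined by
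$$\tau_{V,W}\,\pi=\pi\,c_{V,W}~.$$
A quotient in $\CC$ of a local bimodule is local.

\subsection{Differential calculus}

\begin{definition}
A braided differential calculus on $A$ is a differential graded algebra $(\Omega^\bullet,\wedge,\dd)$ in $\CC$, with $\Omega^0=A$, that is generated by $A$ and $\dd A$ and whose bimodule of one-forms $\Omega:=\Omega^1$ is symmetric.
\end{definition}

We set $\TT^n=\Omega^{\oA n}$ and $\Sy=\ker(\wedge:\TT^2\to\Omega^2)$. We shall use the surjective morphism
$$\delta=r(\dd\otimes1):A\otimes A\to\Omega~,\qquad a\otimes b\mapsto(\dd a)b~.$$

\begin{lemma}\label{lem:local}
The bimodules $\Omega$, $\TT^n$ and $\Omega^2$ are local. Setting $\tau=\tau_{\Omega,\Omega}$ we have
\begin{equation}\label{wedgetau}
\delta c^2=\delta~,\qquad \wedge\,(1+\tau)=0~.
\end{equation}
\end{lemma}
\begin{proof}
Symmetry of $\Omega$ and naturality of $c$ give
\begin{equation}\label{adb}
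l(1\otimes\dd)=\delta c~,
\end{equation}
so the Leibniz rule reads $\dd\, m=\delta(1+c)$. From $mc=m$ we obtain $\delta(1+c)c=\delta(1+c)$, that is, $\delta c^2=\delta$. Therefore $l\,c_{\Omega,A}(\dd\otimes1)=l(1\otimes\dd)c=\delta c^2=\delta$. On $A\otimes A\otimes A$ it follows that
$$l\,c_{\Omega,A}(\delta\otimes1)=r(l\,c_{\Omega,A}\otimes1)(\dd\otimes1\otimes1)c_2=r(\delta\otimes1)c_2=r(\dd\otimes mc)=r(\delta\otimes1)~.$$
Since $\delta$ is surjective, $\Omega$ is local. Hence so are its tensor powers and the quotient $\Omega^2$ of $\TT^2$.

Applying $\dd$ to \eqref{adb} gives $\wedge\,\pi(\dd\otimes\dd)=-\wedge\pi(\dd\otimes\dd)c$. Thus the bimodule map $\wedge(1+\tau)$ vanishes on the elements $\dd a\oA\dd b$, which generate $\TT^2$.
\end{proof}

In particular $\im(1+\tau)\subseteq\Sy$. Equality holds for the calculus of \cite[\S 3]{Aschieri}, where $\tau^2=1$ and $\wedge=1-\tau$. It also holds for the following canonical calculus (for K\"ahler differentials in braided categories see also \cite{FLT}).

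\begin{example}\label{ex:kahler}
{\it K\"ahler calculus.} Divide the universal differential graded algebra of $A$ by the differential ideal generated by the relations \eqref{adb}. In the quotient, $l=r\,c_{A,\Omega}$ holds on $A\otimes\dd A$. It then holds on $A\otimes\Omega$, because on $A\otimes\dd A\otimes A$ we have
$$l(1\otimes r)=r(r\otimes1)c_1=r(r\otimes1)c_2c_1=r\,c_{A,\Omega}(1\otimes r)~.$$
We thus obtain a braided differential calculus. Every derivation in $\CC$ from $A$ to a symmetric bimodule factors through it. By the last step of the previous proof, $\Omega^\bullet$ is the tensor algebra of $\Omega$ divided by the ideal generated by $\Sy=\im(1+\tau)$. Since the defining differential ideal is generated in degree one, $\Omega^\bullet$ is the universal prolongation of $(\Omega,\dd)$.
\end{example}

\subsection{Symmetric tensors and the half twist}

On $\TT^3$ we have the bimodule automorphisms $\tau_1=\tau\oA1$, $\tau_2=1\oA\tau$ and the \emph{half twist}
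\begin{equation}\label{theta}
\Theta=\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2~,\qquad\Theta\tau_1=\tau_2\Theta~,\qquad\Theta\tau_2=\tau_1\Theta~.
\end{equation}
Define the sub-bimodules
$$P=\ker(\wedge\oA1)~,\qquad Q=\ker(1\oA\wedge)~,\qquad\Sigma=P\cap Q~.$$
By right exactness, $P$ and $Q$ are the images of $\Sy\oA\Omega$ and $\Omega\oA\Sy$ in $\TT^3$. We call $\Sigma$ the module of \emph{symmetric three-tensors}. (An analogous intersection measures the non-uniqueness of Hermitian connections in \cite{MR}.) We write $\xi\equiv\xi'$ when $\xi-\xi'\in P$. By \eqref{wedgetau}, $\tau_1\xi\equiv-\xi$ for every $\xi\in\TT^3$.

\begin{lemma}\label{lem:theta}
We have $\Theta P=Q$ and $\Theta Q=P$, hence $\Theta\Sigma=\Sigma$. Moreover,
\begin{equation}\label{monodromy}
(\wedge\oA1)\,\Theta^2=\mu\,(\wedge\oA1)~,\qquad\mu:=\tau_{\Omega,\Omega^2}\,\tau_{\Omega^2,\Omega}~.
\end{equation}
\end{lemma}
\begin{proof}
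Since $\tau_1\tau_2=\tau_{\TT^2,\Omega}$ and $\tau_2\tau_1=\tau_{\Omega,\TT^2}$, naturality with respect to $\wedge$ and \eqref{wedgetau} give
$$(1\oA\wedge)\,\Theta=-\tau_{\Omega^2,\Omega}\,(\wedge\oA1)~,\qquad(\wedge\oA1)\,\Theta=-\tau_{\Omega,\Omega^2}\,(1\oA\wedge)~.$$
All the statements follow, the braidings being invertible.
\end{proof}

\section{Connections, sum of connections and torsion}\label{sec:conn}

From now on $\Omega$ is finitely generated and projective as a right $A$-module. We lift an arbitrary connection from $\Omega$ to $\TT^2$, and derive the identity that the lift satisfies when the torsion vanishes.

\subsection{Connections and their sum}

A (right) connection on a right module $\Gamma$ is a $\Bbbk$-linear map $\nabla:\Gamma\to\Gamma\oA\Omega$ with $\nabla(sa)=\nabla(s)a+s\oA\dd a$. It is not required to be a morphism in $\CC$, nor a bimodule connection. Connections on $\Omega$ exist by projectivity, and form an affine space over the space $\Hom_A(\Omega,\TT^2)$ of right $A$-linear maps.

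Given a connection $\nabla$ on $\Omega$ we set
$$F=\pi(\nabla\otimes1):\Omega\otimes\Omega\to\TT^3~.$$
In case (a) the next construction is the sum $\nabla\oplus_\RR\nabla$ of \cite[\S 6.3]{AS}. Indeed the second term in \eqref{sum} equals $\pi\,c_{\Omega,\TT^2}^{-1}(\nabla\otimes1)\,c$, which is $\nabla$ acting on the second factor after being braided past the first. We include a proof that applies also to case (b).

\begin{proposition}[Sum of connections]\label{prop:sum}
There is a unique connection on $\TT^2$, still denoted $\nabla$, such that
\begin{equation}\label{sum}
\nabla\pi=\tau_2F+\tau_1^{-1}\tau_2^{-1}Fc~.
\end{equation}
The map $W_\nabla:=\tau_2\tau_1\nabla:\TT^2\to\TT^3$ satisfies, for all $\alpha\in\Hom_A(\Omega,\TT^2)$ and $h\in\TT^2$,
\begin{equation}\label{variation}
W_{\nabla+\alpha}(h)=W_\nabla(h)+\Theta(\alpha\oA1)h+(\alpha\oA1)\tau h~.
\end{equation}
\end{proposition}
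\begin{proof}
Equation \eqref{sum} is equivalent to
\begin{equation}\label{W}
W_\nabla\,\pi=\Theta F+Fc~.
\end{equation}
The kernel of $\pi:\Omega\otimes\Omega\to\TT^2$ is the image of $\rho=r\otimes1-1\otimes l:\Omega\otimes A\otimes\Omega\to\Omega\otimes\Omega$. The Leibniz rule for $\nabla$ gives $F\rho=\pi(1\otimes\dd\otimes1)$. By naturality and \eqref{local},
$$c(r\otimes1)=(1\otimes r)c_1c_2=(1\otimes l)c_2c_1c_2~,\qquad c(1\otimes l)=(l\otimes1)c_2c_1=(r\otimes1)c_1c_2c_1~,$$
so $c\rho=-\rho\,c_1c_2c_1$. Since $\dd$ is a morphism in $\CC$,
$$Fc\rho=-\pi(1\otimes\dd\otimes1)c_1c_2c_1=-\Theta\,\pi(1\otimes\dd\otimes1)=-\Theta F\rho~.$$
Hence \eqref{W} defines a map $W_\nabla$ on $\TT^2$.

On $\Omega\otimes\Omega\otimes A$ we have $F(1\otimes r)=r(F\otimes1)$ and
\begin{align*}
Fc(1\otimes r)=F(r\otimes1)c_2c_1&=F(1\otimes l)c_2c_1+\pi(1\otimes\dd\otimes1)c_2c_1\\
&=r(Fc\otimes1)+\tau_2\tau_1\pi(1\otimes1\otimes\dd)~,
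\end{align*}
where we used $(1\otimes l)c_2=1\otimes r$. Therefore
\begin{equation}\label{WLeibniz}
W_\nabla(ha)=W_\nabla(h)a+\tau_2\tau_1(h\oA\dd a)~,
\end{equation}
which is the Leibniz rule for $\nabla$ on $\TT^2$. Finally, replacing $\nabla$ with $\nabla+\alpha$ adds $(\alpha\oA1)\pi$ to $F$, and \eqref{variation} follows from \eqref{W}.
\end{proof}

\begin{remark}\label{rem:bimodule}
In case (b), suppose that $\nabla$ is $K$-colinear. The braiding is natural in its first argument with respect to colinear maps. From $l=r\,c_{\Omega,A}^{-1}$ we then get $\nabla(a\omega)=a\nabla\omega+\tau^{-1}(\dd a\oA\omega)$, so $\nabla$ is a bimodule connection. We also get $\tau_1\tau_2F=\pi(1\otimes\nabla)c$, whence
$$\tau_1\nabla h=\big(1\otimes\nabla+\tau_2^{-1}(\nabla\otimes1)\big)(\tau h)~.$$
Thus, for a covariant connection and an eigenvector $\g$ of $\tau$, the condition $\nabla\g=0$ is the right handed version of the metric compatibility of \cite{BM}.
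\end{remark}

\subsection{Torsion and the twist identity}

The torsion of a connection on $\Omega$ is the right $A$-linear map $\dd+\wedge\nabla:\Omega\to\Omega^2$. By projectivity it can be written as $\wedge\alpha$ with $\alpha\in\Hom_A(\Omega,\TT^2)$, and then $\nabla-\alpha$ has no torsion. So torsion free connections exist. They form an affine space over $\Hom_A(\Omega,\Sy)$.

\begin{proposition}[Twist identity]\label{prop:twist}
If $\nabla$ is torsion free then, for all $h\in\TT^2$,
\begin{equation}\label{twist}
\Theta\,W_\nabla(h)-W_\nabla(\tau h)\in P~.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{W}, $(\Theta W_\nabla-W_\nabla\tau)\pi=\Theta^2F-Fc^2$. Vanishing of the torsion gives $(\wedge\oA1)F=-\pi(\dd\otimes1)$. Although $\nabla$ is not a morphism in $\CC$, the map $\dd:\Omega\to\Omega^2$ is. Hence
$$(\wedge\oA1)Fc^2=-\pi(\dd\otimes1)c^2=-\mu\,\pi(\dd\otimes1)=\mu(\wedge\oA1)F=(\wedge\oA1)\Theta^2F~,$$
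where the last equality is \eqref{monodromy}.
\end{proof}

\section{Riemannian geometry}\label{sec:riem}

We use the metric to turn the difference of two connections into a three-tensor. The Levi-Civita conditions then become a linear equation whose operator does not depend on the metric, and the twist identity reduces this equation to one in $\Sigma$.

\subsection{Metric tensor}

Let $\Vect=\Hom_A(\Omega,A)$ be the left $A$-module of vector fields. A tensor $\g=\g^a\oA\g_a\in\TT^2$ (finite sum understood) is \emph{nondegenerate} if the left $A$-linear map $\g^\flat:\Vect\to\Omega$, $u\mapsto u(\g^a)\g_a$, is bijective.

\begin{definition}
Let $\lambda\in\Bbbk$, $\lambda\neq-1$. A $\lambda$-symmetric metric is a nondegenerate tensor $\g\in\TT^2$ with $\tau\g=\lambda\g$. For $\lambda=1$ we call it braided symmetric. A Levi-Civita connection for $\g$ is a torsion free connection on $\Omega$ with $\nabla\g=0$.
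\end{definition}

By \eqref{wedgetau} a $\lambda$-symmetric metric satisfies $\wedge\g=0$. For triangular $H$ only $\lambda=1$ occurs, and these are the definitions of \cite[\S 6]{Aschieri}. There the Levi-Civita connection is also presented, equivalently, as the dual left connection on $\Vect$.

\begin{lemma}\label{lem:sharp}
Let $\g$ be nondegenerate. The map $\Hom_A(\Omega,\TT^2)\to\TT^3$, $\alpha\mapsto(\alpha\oA1)\g$, is bijective, and $\wedge\alpha=0$ if and only if $(\alpha\oA1)\g\in P$. The inverse $\xi\mapsto\xi^\sharp$ is given, for $h\in\TT^2$ and $\eta,\omega\in\Omega$, by
$$(h\oA\eta)^\sharp(\omega)=h\,\big((\g^\flat)^{-1}\eta\big)(\omega)~.$$
\end{lemma}
\begin{proof}
For any right module $\Gamma$, the map $\alpha\mapsto(\alpha\oA1)\g$ is the composition of the canonical isomorphism $\Hom_A(\Omega,\Gamma)\simeq\Gamma\oA\Vect$ with $1\oA\g^\flat$. Apply this to $\Gamma=\TT^2$ and to $\Gamma=\Omega^2$.
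\end{proof}

\subsection{Levi-Civita connection}

Let $\g$ be a $\lambda$-symmetric metric and $\nabla$ a connection on $\Omega$. By Lemma \ref{lem:sharp} every connection is of the form $\nabla+\xi^\sharp$ for a unique $\xi\in\TT^3$, and \eqref{variation} gives
\begin{equation}\label{master}
W_{\nabla+\xi^\sharp}(\g)=W_\nabla(\g)+(\Theta+\lambda)\xi~.
\end{equation}

\begin{theorem}[Uniqueness of Levi-Civita connection]\label{thm:unique}
If a $\lambda$-symmetric metric has Levi-Civita connections, they form an affine space over the kernel of $\Theta+\lambda:\Sigma\to\Sigma$.
\end{theorem}
\begin{proof}
Let $\nabla$ be a Levi-Civita connection. By Lemma \ref{lem:sharp} and \eqref{master}, $\nabla+\xi^\sharp$ is another one if and only if $\xi\in P$ and $\Theta\xi=-\lambda\xi$. In that case $\Theta\xi\in P$, so $\xi\in Q$ by Lemma \ref{lem:theta}.
\end{proof}

In order to study existence, fix any torsion free connection $\nabla^0$ and define
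\begin{equation}\label{NBC}
N=\nabla^0\g~,\qquad B=\frac{1}{1+\lambda}(1+\tau_1)N~,\qquad C=\tau_2\tau_1N+(\Theta+\lambda)B~.
\end{equation}

\begin{lemma}\label{lem:C}
We have $B\in P$ and $C\in\Sigma$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{wedgetau}. Put $w=\tau_2\tau_1N=W_{\nabla^0}(\g)$. The twist identity \eqref{twist} reads $\Theta w\equiv\lambda w$. Using \eqref{theta} and $\Theta N=\tau_1w$,
$$(1+\lambda)\Theta B=(1+\tau_2)\Theta N=\tau_1w+\tau_2\tau_1w\equiv-w-\Theta w\equiv-(1+\lambda)w~.$$
Hence $C=w+\Theta B+\lambda B\in P$. Furthermore,
$$(\Theta-\lambda)C=(\Theta-\lambda)w+(\Theta^2-\lambda^2)B\in P~,$$
because $\Theta^2P=P$. Therefore $\Theta C\in P$, that is, $C\in Q$.
\end{proof}

\begin{theorem}[Levi-Civita connection]\label{thm:LC}
Let $A$ be a braided commutative algebra in the category of modules over a quasitriangular Hopf algebra, or of Yetter--Drinfeld modules over a Hopf algebra. Let $\Omega^\bullet$ be a braided differential calculus on $A$, with $\Omega$ finitely generated and projective as a right module, and let $\g$ be a $\lambda$-symmetric metric. Then
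$$s\longmapsto\nabla^0+(B-s)^\sharp$$
is a bijection from the solutions $s\in\Sigma$ of $(\Theta+\lambda)s=C$ to the Levi-Civita connections of $\g$.

In particular, if $\Theta+\lambda$ is invertible on $\Sigma$, every $\lambda$-symmetric metric has a unique Levi-Civita connection. It is given by the Koszul formula
\begin{equation}\label{Koszul}
\nabla=\nabla^0+\Big(B-\big((\Theta+\lambda)|_\Sigma\big)^{-1}C\Big)^{\sharp}~,
\end{equation}
with $B$ and $C$ as in \eqref{NBC}.
\end{theorem}
\begin{proof}
Every connection is $\nabla^0+(B-s)^\sharp$ for a unique $s\in\TT^3$. Since $B\in P$, it is torsion free if and only if $s\in P$. By \eqref{master} it annihilates $\g$ if and only if $\tau_2\tau_1N+(\Theta+\lambda)(B-s)=0$, that is, $(\Theta+\lambda)s=C$. When both conditions hold, Lemma \ref{lem:C} gives $\Theta s=C-\lambda s\in P$, so $s\in\Sigma$. This proves the bijection. The last statement follows because $C\in\Sigma$.
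\end{proof}

For the flip, and $\nabla^0$ the flat connection of a coordinate system, $N$ has components $\partial_kg_{ij}$ and the bracket in \eqref{Koszul} equals $\frac12(N-\tau_2N-\tau_1\tau_2N)$. Its components are minus the Christoffel symbols of the first kind.

In case (a) the sufficient condition is also necessary.

\begin{corollary}\label{cor:iff}
Let $H$ be quasitriangular and suppose that a $\lambda$-symmetric metric exists. The following are equivalent:
\begin{enumerate}
\item every $\lambda$-symmetric metric has exactly one Levi-Civita connection;
\item some $\lambda$-symmetric metric has exactly one Levi-Civita connection;
\item $-\lambda$ is not an eigenvalue of $\Theta$ on $\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly 1 implies 2, and 2 implies 3 by Theorem \ref{thm:unique}. By \cite{Radford} there is a finite dimensional Hopf subalgebra $H_0\subseteq H$ with $\RR\in H_0\otimes H_0$. The pure braid $\Theta^2$ is induced by the action on $\Omega^{\otimes3}$ of an element of the finite dimensional algebra $H_0^{\otimes3}$. Hence $\Theta$ satisfies a polynomial equation over $\Bbbk$, and $\Theta+\lambda$ is invertible on $\Sigma$ as soon as it is injective there. Thus 3 implies 1 by Theorem \ref{thm:LC}.
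\end{proof}

\begin{corollary}\label{cor:auto}
Suppose that $\Sy=\im(1+\tau)$. Every nondegenerate $\g\in\TT^2$ with $\wedge\g=0$ has a unique Levi-Civita connection in each of the following cases:
\begin{enumerate}
\item $(\tau-q)(\tau+1)=0$ for some $q\in\Bbbk$ with $q(1+q)(1+q^2)\neq0$;
\item $H$ is triangular;
\item $H$ is quasitriangular and semisimple.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $\tau=q$ on $\Sy$. So $\g$ is $q$-symmetric and $\Theta+q=q^3+q$ on $\Sigma$. The other cases reduce to the first, with $q=1$, once we know that $\tau^2=1$. This is clear if $H$ is triangular.

If $H$ is semisimple, let $\Lambda\in H$ be the integral with $\varepsilon(\Lambda)=1$. Its adjoint action turns any connection on $\Omega$ into an $H$-equivariant connection $\nabla$. We have $\nabla\delta=r(\nabla\dd\otimes1)+\pi(\dd\otimes\dd)$. The left hand side is unchanged by composition with $c^2$, by \eqref{wedgetau}. So is the first term on the right, since $\nabla\dd$ is a morphism and $\TT^2$ is local. Hence $(\tau^2-1)\pi(\dd\otimes\dd)=0$, and $\tau^2=1$.
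\end{proof}

The second case is the theorem of \cite{Aschieri}.

\begin{remark}\label{rem:formal}
{\it Formal deformations.} Consider topologically free modules over $\Bbbk[[\hbar]]$, with completed tensor products, and a quasitriangular structure with $\RR_{21}\RR=1\otimes1$ modulo $\hbar$. Suppose that $A$, $\Omega$ and $\Omega^2$ are topologically free, that $\Omega$ is finitely generated and projective on both sides, and that $\Sy=\im(1+\tau)$. Then $\TT^n$, $\Omega^2\oA\Omega$ and $\Omega\oA\Omega^2$ are topologically free. The proof of Theorem \ref{thm:LC}, which consists of identities between $\Bbbk[[\hbar]]$-linear maps, is unchanged for $\lambda=1$.

Here the invertibility condition is automatic. Being the kernel of a map between topologically free modules, $\Sigma$ is complete and $\Sigma\cap\hbar\TT^3=\hbar\Sigma$. For $i=1,2$ we have $(\tau_i-1)\Sigma\subseteq(\tau_i^2-1)\TT^3\subseteq\hbar\TT^3$. Therefore $(\Theta-1)\Sigma\subseteq\hbar\Sigma$, and $\Theta+1=2+(\Theta-1)$ is inverted by a geometric series.
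\end{remark}

\subsection{Metrics with rational coefficients}\label{sec:rational}

Coordinate algebras have few invertible elements, so it is useful to allow denominators. In this subsection $A$ is a left and right Noetherian domain with skew field of fractions $A'$, and $\Omega$, $\Omega^2$ are finitely generated and projective on both sides. The algebra $A'$ need not be an object of $\CC$.

Let $\Gamma$ be a bimodule that is finitely generated and projective on both sides. Left multiplication by a nonzero $a\in A$ is injective on the finite dimensional right $A'$-vector space $\Gamma\oA A'$, hence bijective. The same holds with left and right exchanged. Thus
$$\Gamma':=\Gamma\oA A'\simeq A'\oA\Gamma\oA A'\simeq A'\oA\Gamma$$
is an $A'$-bimodule, and $\Gamma\mapsto\Gamma'$ is compatible with tensor products. It follows that $A'\oplus\Omega'\oplus(\Omega^2)'$ is the Ore localization of the calculus truncated in degree two. The graded derivation $\dd$ extends to it uniquely, with $\dd(a^{-1})=-a^{-1}(\dd a)a^{-1}$. The bimodule maps $\wedge$, $\tau$, $\Theta$ extend too. By flatness, the new modules $P'$, $Q'$, $\Sigma'$ are obtained from $P$, $Q$, $\Sigma$ by tensoring with $A'$.

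A connection $\nabla$ on $\Omega$ and its lift to $\TT^2$ extend to $\Omega'$ and $(\TT^2)'$ by the Leibniz rule. Any connection on $\Omega'$ is $\nabla+\alpha$ with $\alpha$ right $A'$-linear, and we define its lift by \eqref{variation}. The result does not depend on the choice of $\nabla$, because \eqref{variation} holds over $A$.

\begin{proposition}\label{prop:rational}
If $\Theta+\lambda$ is invertible on $\Sigma$, every $\lambda$-symmetric metric $\g\in\Omega'\otimes_{A'}\Omega'$ has a unique Levi-Civita connection on $\Omega'$, given by \eqref{Koszul}.
\end{proposition}
\begin{proof}
Take $\nabla^0$ torsion free and defined over $A$. Its extension is torsion free, since the torsion is right $A'$-linear. The relations $\wedge(1+\tau)=0$, $\Theta P'=Q'$, $\Theta Q'=P'$ and the invertibility of $\Theta+\lambda$ on $\Sigma'$ are inherited from $A$. Lemma \ref{lem:sharp} holds over any algebra, and \eqref{master} holds by definition. So the proofs of Lemma \ref{lem:C} and Theorem \ref{thm:LC} apply, provided that $\nabla^0$ satisfies \eqref{twist} on $(\TT^2)'$.

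Put $D=\Theta W_{\nabla^0}-W_{\nabla^0}\tau$. By \eqref{WLeibniz} and \eqref{theta}, for $h\in\TT^2$ and $a\in A'$,
$$D(ha)-D(h)a=(\Theta\tau_2\tau_1-\tau_2\tau_1^2)(h\otimes_{A'}\dd a)=(\tau_1^2-1)\tau_2\tau_1^2(h\otimes_{A'}\dd a)\in P'~.$$
Since $D(h)\in P$ and the elements $ha$ span $(\TT^2)'$, the identity follows.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that quantum homogeneous spaces fall under case (b), and that for them the condition on $\Theta$ concerns a finite matrix. We then check it on the irreducible quantum flag manifolds and on quantum affine spaces. The last subsection contains the counterexamples. In this section $\Bbbk=\mathbb C$.

\subsection{Quantum homogeneous spaces}\label{sec:homog}

Let $p:K\to L$ be a surjective morphism of Hopf algebras, and set
$$A=\{a\in K~;~a_{(1)}\otimes p(a_{(2)})=a\otimes1\}~,\qquad A^+=A\cap\ker\varepsilon~,\qquad V=A^+/(A^+)^2~.$$
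We assume that $K$ is faithfully flat over $A$, that $\ker p=A^+K$ and that $V$ is finite dimensional. The class of $a-\varepsilon(a)1$ in $V$ is denoted $\bar a$.

We use Takeuchi's equivalence \cite[Thm.~1]{Takeuchi}. The functors $\Phi(\Gamma)=\Gamma/A^+\Gamma$ and $\Psi(U)=K\,\square_L\,U$ (cotensor product) are inverse equivalences between left $K$-covariant left $A$-modules and left $L$-comodules. If $A$ acts on both sides of the factor $K$, then $\Psi$ is monoidal on finite dimensional comodules, through $(x\otimes u)\oA(y\otimes u')\mapsto xy\otimes u\otimes u'$, see \cite[\S 2.2]{BGKO}. In particular, for such $U$ the bimodule $\Psi(U)$ has left and right duals, so it is finitely generated and projective on both sides.

With the coproduct and the adjoint action $k\ra a=k_{(1)}aS(k_{(2)})$, the algebra $A$ is a Yetter--Drinfeld module algebra over $K$. As is well known it is braided commutative:
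\begin{equation}\label{YDcomm}
ab=(a_{(1)}\ra b)\,a_{(2)}~.
\end{equation}
For $a,b\in A^+$ this shows that $a\ra b\in(A^+)^2$. Hence the adjoint action on $V$ factors through $L$. Together with the coaction $\bar a\mapsto p(a_{(1)})\otimes\overline{a_{(2)}}$ it makes $V$ a Yetter--Drinfeld module over $L$. Let $c_V$ be its braiding, $\Theta_V$ the corresponding half twist on $V^{\otimes3}$, and
$$\Sy_V=\im(1+c_V)~,\qquad\Sigma_V=(\Sy_V\otimes V)\cap(V\otimes\Sy_V)~.$$
For quantum Grassmannians, Yetter--Drinfeld structures on cotangent spaces were constructed by other means in \cite{KOS}.

\begin{proposition}\label{prop:homog}
The K\"ahler calculus of $A$ has $\Omega=\Psi(V)$, $\dd a=a_{(1)}\otimes\overline{a_{(2)}}$ and $\tau=\Psi(c_V)$. The map $\Theta+\lambda$ is invertible on $\Sigma$ if and only if $-\lambda$ is not an eigenvalue of $\Theta_V$ on $\Sigma_V$.
\end{proposition}
\begin{proof}
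Let $U$ be a finite dimensional Yetter--Drinfeld module over $L$. The action
$$k\ra(x\otimes u)=k_{(1)}xS(k_{(3)})\otimes p(k_{(2)})\ra u$$
preserves $\Psi(U)\subseteq K\otimes U$, by the Yetter--Drinfeld condition for $U$. With the coaction $\Delta\otimes1$ it makes $\Psi(U)$ an $A$-bimodule in $\CC$. For $x\otimes u\in\Psi(U)$ and $y\otimes u'\in\Psi(U')$ (sums understood), the element $\pi c\big((x\otimes u)\otimes(y\otimes u')\big)$ of $\Psi(U'\otimes U)$ is
$$x_{(1)}yS(x_{(3)})x_{(4)}\otimes p(x_{(2)})\ra u'\otimes u=xy\otimes u_{(-1)}\ra u'\otimes u_{(0)}~.$$
Taking $U$ or $U'$ trivial shows that these bimodules are local. The general case shows that their braiding is $\Psi(c_{U,U'})$.

The map $A\to\Psi(V)$, $a\mapsto a_{(1)}\otimes\overline{a_{(2)}}$, is a derivation, because $\overline{ab}=\bar a\,\varepsilon(b)+\varepsilon(a)\bar b$. It is $K$-colinear. It is also $K$-linear, because $\Delta(k\ra a)=k_{(1)}a_{(1)}S(k_{(3)})\otimes k_{(2)}\ra a_{(2)}$. By Example \ref{ex:kahler} it induces a morphism $f:\Omega\to\Psi(V)$, and $\Phi(f)$ sends the class of $\dd a$ to $\bar a$. Now $\Phi(\Omega)$ is spanned by $\dd A^+$, and for $a,b\in A^+$ locality gives
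$$\dd(ab)=a\,\dd b+(a_{(1)}\ra b)\,\dd a_{(2)}\in A^+\Omega~.$$
So $\Phi(f)$ is bijective, and $f$ is an isomorphism. Finally, $\Psi$ is an equivalence, whence $\Sigma=\Psi(\Sigma_V)$ and $\Theta=\Psi(\Theta_V)$. This gives the last statement.
\end{proof}

\subsection{Irreducible quantum flag manifolds}

We follow the conventions of \cite[\S 2]{HK2}. Let $\mathfrak g$ be a complex simple Lie algebra, with invariant form scaled to be integral on weights, and let $q\in\mathbb C^\times$ not be a root of unity. The generators of $U_q(\mathfrak g)$ have coproducts
$$\Delta\mathsf K_i=\mathsf K_i\otimes\mathsf K_i~,\qquad\Delta\mathsf E_i=\mathsf E_i\otimes\mathsf K_i+1\otimes\mathsf E_i~,\qquad\Delta\mathsf F_i=\mathsf F_i\otimes1+\mathsf K_i^{-1}\otimes\mathsf F_i~.$$
Let $\alpha_x$ be a simple root with coefficient one in the highest root. Let $U_q(\mathfrak l)$ be generated by all the $\mathsf K_i^{\pm1}$ and by the $\mathsf E_j,\mathsf F_j$ with $j\neq x$. Take $K=\mathcal O_q(G)$, and let $p$ be the restriction to $U_q(\mathfrak l)$. Then $A$ is an irreducible quantum flag manifold; we denote by $M$ the complex dimension of its classical limit. Faithful flatness and $\ker p=A^+K$ hold by \cite{MS}. Since $K$ is a Noetherian domain \cite[Ch.~I.8]{BG}, by faithful flatness so is $A$.

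The algebra $U_q(\mathfrak l)$ acts on $V^*$ by $(ZY)(\bar a)=\langle Z,a_{(1)}\rangle\,Y(\overline{a_{(2)}})$. We need two results of Heckenberger and Kolb, see \cite{HK1} and \cite[\S 3.2, \S 3.3]{HK2}.
\begin{enumerate}
\item[(HK1)] $V^*=X^+\oplus X^-$, where $X^\pm$ are simple $U_q(\mathfrak l)$-modules of dimension $M$. They are generated respectively by the lowest weight vector $e=\mathsf E_x|_A$, of weight $\alpha_x$, and the highest weight vector $f=\mathsf F_x|_A$, of weight $-\alpha_x$.
\item[(HK2)] The universal prolongation $\Omega^\bullet$ of the first order calculus with tangent space $V^*$ satisfies $\dim\Phi(\Omega^n)=\binom{2M}{n}$.
\end{enumerate}
This $\Omega^\bullet$ is the Heckenberger--Kolb calculus. By Example \ref{ex:kahler} and Proposition \ref{prop:homog} it coincides with the K\"ahler calculus of $A$. The decomposition in (HK1) gives $V=V^+\oplus V^-$ and $\Omega=\Omega^{(1,0)}\oplus\Omega^{(0,1)}$. By a \emph{Hermitian metric} we mean a nondegenerate tensor
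$$\g\in\big(\Omega^{(1,0)}\oA\Omega^{(0,1)}\big)\oplus\big(\Omega^{(0,1)}\oA\Omega^{(1,0)}\big)\qquad\text{with}\qquad\wedge\g=0~,$$
and similarly over $A'$. No reality or positivity condition is needed.

\begin{theorem}\label{thm:flag}
Let $A$ be an irreducible quantum flag manifold, with $q$ not a root of unity, endowed with the Heckenberger--Kolb calculus. Every $\lambda$-symmetric metric, and in particular every Hermitian metric, has a unique Levi-Civita connection. The same holds for metrics with coefficients in the skew field of fractions of $A$.
\end{theorem}
\begin{proof}
{\it Step 1: the braiding.} Let $Z$ be $e$ or $f$. The iterated coproducts of $\mathsf E_x$ and $\mathsf F_x$ give $Z(k\ra a)=\langle\mathsf K_x^{-1},k\rangle Z(a)$ for $k\in K$ and $a\in A^+$. Hence the transpose $c^*$ of $c_V$ satisfies
\begin{equation}\label{ctranspose}
c^*(Z\otimes Y)=\mathsf K_x^{-1}Y\otimes Z~,\qquad Y\in V^*~.
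\end{equation}
Let $\hat R$ be the standard braiding of $U_q(\mathfrak l)$-modules. It sends $v\otimes w$ to $q^{(\mathrm{wt}\,v,\mathrm{wt}\,w)}w\otimes v$ whenever $v$ is a highest weight vector or $w$ is a lowest weight vector. By \eqref{ctranspose}, $c^*$ agrees with $\hat R^{-1}$ on $e\otimes V^*$ and with $\hat R$ on $f\otimes V^*$. These subspaces generate $X^+\otimes V^*$ and $X^-\otimes V^*$, and $c^*$ is $U_q(\mathfrak l)$-linear. Therefore
\begin{equation}\label{cflag}
c^*=\hat R^{\mp1}~\text{ on }X^\pm\otimes X^\pm~,\qquad(c^*)^2=1~\text{ on }(X^+\otimes X^-)\oplus(X^-\otimes X^+)~.
\end{equation}
In particular $\tau^2=1$ on tensors of type $(1,1)$. Since $\Sy=\im(1+\tau)$, Hermitian metrics are braided symmetric.

{\it Step 2: the eigenvalues up to sign.} Write $q=t^2$. On a tensor product of simple modules the full twist of $\hat R$ acts on each isotypic component by an integer power of $q$, whose exponent is a difference of classical Casimir eigenvalues \cite{Drinfeld}. This describes $(c^*)^2$ on $(X^\pm)^{\otimes2}$ and the transpose of $\Theta_V^2$ on $(X^\pm)^{\otimes3}$. Each of the other summands of $(V^*)^{\otimes3}$ is carried by a braid to $X^\pm\otimes X^\pm\otimes X^\mp$. The full twist is central in the braid group, and by \eqref{cflag} on this last space it equals
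$$(c_1^*)^2\,c_2^*(c_1^*)^2c_2^*=(c_1^*)^2~.$$
Hence all the eigenvalues of $c_V$ and of $\Theta_V$ have the form $\pm t^n$, with $n$ in a finite set of integers that does not depend on $t$.

{\it Step 3: the signs.} Let $\mathcal U\subset\mathbb C^\times$ be the complement of the roots of unity. It is connected and has $1$ in its closure. In bases coming from integral forms of $X^\pm$, the matrices $\hat R^{\pm1}$ have entries in $\mathbb Z[q^{\pm1}]$ and reduce to the flip at $q=1$ \cite[Ch.~32]{Lusztig}. By Step 1 we can thus regard $c_V$ as a continuous family of matrices indexed by $t\in\mathcal U\cup\{1\}$, equal to the flip at $t=1$.

By (HK2), for $t\in\mathcal U$ the subspaces $\Sy_V$ and $\Sy_V\otimes V+V\otimes\Sy_V$ have codimensions $\binom{2M}2$ and $\binom{2M}3$. The same is true for the flip. So $\Sy_V$ and $\Sigma_V$ have constant dimension and vary continuously on $\mathcal U\cup\{1\}$. Consequently the characteristic polynomials of $c_V$ on $\Sy_V$ and of $\Theta_V$ on $\Sigma_V$ are continuous in $t$. For $t\in\mathcal U$ the numbers $\pm t^n$ are pairwise distinct. The multiplicity of each of them as a root is therefore locally constant, hence constant, on $\mathcal U$. At $t=1$ both operators are the identity. Letting $t\to1$ we conclude that no root of the form $-t^n$ occurs.

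{\it Step 4: conclusion.} Let $\g$ be a $\lambda$-symmetric metric, over $A$ or over $A'$. Then $\tau-\lambda$ is not invertible, so $\lambda$ is an eigenvalue of $c_V$. Since $\lambda\neq-1$ its eigenvectors lie in $\Sy_V$, and $\lambda=t^m$ for some $m\in\mathbb Z$. The eigenvalues of $\Theta_V+\lambda$ on $\Sigma_V$ are then of the form $t^n+t^m$. They are nonzero because $t$ is not a root of unity. Now apply Proposition \ref{prop:homog}, Theorem \ref{thm:LC} and Proposition \ref{prop:rational}.
\end{proof}

\begin{remark}
The theorem applies to an infinite dimensional family of metrics. The comodules $V^\pm$ are simple and dual to each other. If $h_0$ is a nonzero coinvariant element of $V^+\otimes V^-$, then $h_0+c_Vh_0$ defines a self-duality of $V$, and its image $\g_0$ under $\Psi$ is a covariant Hermitian metric. Now let $h$ be \emph{any} element of $(\Omega^{(1,0)}\oA\Omega^{(0,1)})'$. The tensor $\g_0+z(h+\tau h)$ is a Hermitian metric over $A'$ for all but finitely many $z\in\mathbb C$. Indeed, an endomorphism of a finite dimensional $A'$-vector space has finitely many eigenvalues in $\mathbb C$.
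\end{remark}

\subsection{Nichols algebras and quantum affine spaces}\label{sec:nichols}

Let $V$ be a finite dimensional Yetter--Drinfeld module over a Hopf algebra $L$, with basis $x_1,\dots,x_n$. Let $K=\mathfrak B(V)\#L$ be the bosonization of its Nichols algebra, and $p:K\to L$ the canonical projection. Then $A=\mathfrak B(V)$, $K=AL=LA$ is free over $A$ on both sides, and $A^+/(A^+)^2=V$. So Proposition \ref{prop:homog} applies. It gives the braided differential calculus of \cite{MajidCalculus}: $\Omega$ is free on the $\dd x_i$ as a left and as a right module and, for $v,w\in V$ and $a\in A$,
$$(\dd v)a=(v_{(-1)}\ra a)\,\dd v_{(0)}~,\qquad c(\dd v\otimes\dd w)=(\dd\otimes\dd)\,c_V(v\otimes w)~.$$
We abbreviate $[ij]=\dd x_i\oA\dd x_j$ and $[ijk]=\dd x_i\oA\dd x_j\oA\dd x_k$. The connection defined by $\nabla^0\dd x_i=0$ is torsion free. By \eqref{sum}, $\nabla^0[ij]=0$, hence
\begin{equation}\label{Ncoord}
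N=\nabla^0\big([ij]\,g_{ij}\big)=[ij]\oA\dd g_{ij}~.
\end{equation}

\begin{example}
{\it Quantum affine space.} Let $V$ be the vector comodule of quantum $GL_n$, with braiding normalized by $(c_V-q)(c_V+1)=0$ and $q$ not a root of unity. Then $A$ is quantum affine $n$-space with the calculus of \cite{PW,WZ}. By Corollary \ref{cor:auto} and Proposition \ref{prop:rational}, every nondegenerate $\g$ with $\wedge\g=0$, with polynomial or rational coefficients, has a unique Levi-Civita connection. Here $\lambda=q$ and $\tau_1N=qN$, so $B=N$ and \eqref{Koszul} becomes
$$\nabla=\nabla^0+\Big(N-\frac1{1+q^2}\,(1+\tau_2+\tau_1\tau_2)N\Big)^\sharp~.$$
\end{example}

\subsection{Failure of uniqueness and of existence}\label{sec:counter}

We now take $V$ of diagonal type, $c_V(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$, with $L$ the group algebra of an abelian group. Then
$$(\dd x_i)x_j=q_{ij}\,x_j\dd x_i~,\qquad\tau[ij]=q_{ij}[ji]~,\qquad\Theta[ijk]=q_{ij}q_{ik}q_{jk}[kji]~.$$
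If the $q_{ij}$ are roots of unity we choose the group finite. If in addition $A$ is finite dimensional, so is $K$, and we are in case (a) with $H$ a finite dimensional quasitriangular Hopf algebra. This happens in the first two examples, which show that the theorem of \cite{Aschieri} is false if ``triangular'' is simply replaced by ``quasitriangular''. All unspecified $q_{ij}$ equal $1$.

\begin{example}
{\it A metric with infinitely many Levi-Civita connections.} Let $n=2$, let $q_{11}=\zeta$ be a primitive sixth root of unity, and $q_{22}=-1$. Then $A=\mathbb C[x_1,x_2]/(x_1^6,x_2^2)$. The tensor $\g=[12]+[21]$ is a braided symmetric metric, and $\nabla^0\g=0$. Since $\zeta\neq-1$ we have $[111]\in\Sigma$, while $\Theta[111]=\zeta^3[111]=-[111]$. By Theorem \ref{thm:unique}, for every $a\in A$ the connection
$$\nabla\dd x_1=0~,\qquad\nabla\dd x_2=[11]\,a$$
is a Levi-Civita connection for $\g$.
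\end{example}

\begin{example}
{\it A metric with no compatible connection.} Let $n=4$, $q_{ii}=-1$ for all $i$, and $q_{13}=q_{23}=-1$. This braiding is of Cartan type $A_3\times A_1$ at $-1$, so $A$ has dimension $2^7$ \cite[\S 4.1]{AA}. Consider
$$\g=\big([12]+[21]\big)(1+x_3)+[34]+[43]~.$$
We have $\tau\g=\g$. The map $\g^\flat$ sends the basis dual to the $\dd x_i$ to $(1-x_3)\dd x_2$, $(1-x_3)\dd x_1$, $\dd x_4$, $\dd x_3$. Since $x_3^2=0$, it is bijective. By \eqref{Ncoord}, $N=[123]+[213]$, so
$$W_{\nabla^0}(\g)=\tau_2\tau_1N=-[132]-[231]~.$$
Let $\varphi:\TT^3\to A$ be the sum of the left coefficients of $[132]$ and $[231]$. Since $\Theta[132]=-[231]$ and $\Theta[231]=-[132]$, we have $\varphi\,(\Theta+1)=0$. By \eqref{master}, $\varphi(W_\nabla(\g))=-2$ for every connection $\nabla$. Thus no connection, with or without torsion, satisfies $\nabla\g=0$.
\end{example}

\begin{example}
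{\it The condition $\wedge\g=0$ is not sufficient.} Let $n=2$ and $q_{11}=q$, not a root of unity, so that $A'=\mathbb C(x_1,x_2)$. The module $\Sy$ is generated by $[11]$, $[12]+[21]$ and $[22]$. The eigenvalues of $\tau$ on $\Sy$ are $1,q$, and those of $\Theta$ on $\Sigma$ are $1,q,q^3$. So every $\lambda$-symmetric metric has a unique Levi-Civita connection.

Now let $\g=[11]\,x_2+[22]$. It is nondegenerate over $A'$ and $\wedge\g=0$, but it is not an eigenvector of $\tau$. A torsion free connection is $\nabla^0+\alpha$ with $\xi=(\alpha\otimes_{A'}1)\g\in P'$. The tensor $\xi'=(\alpha\otimes_{A'}1)\tau\g$ is obtained from $\xi$ by multiplying by $q$ the terms that end in $\dd x_1$. By \eqref{variation} and \eqref{Ncoord}, the equation $\nabla\g=0$ reads
$$q[121]+\Theta\xi+\xi'=0~.$$
Let $a$ and $b$ be the left coefficients of $[121]+[211]$ and of $[112]$ in $\xi$. The coefficients of $[121]$, $[211]$ and $[112]$ in this equation give
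$$q+2qa=0~,\qquad q(a+b)=0~,\qquad qa+b=0~.$$
These are incompatible because $q\neq1$. Hence no torsion free connection annihilates $\g$.
\end{example}

\end{document}
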